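# Wavelet representations of finite multiplicity: decomposition, a converse, and the absence of single wavelets on fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Jorgensen and Silvestrov decomposed into irreducibles the wavelet representation of a scalar, non-singular, log-integrable filter of non-constant modulus. We decompose the representation of every matrix filter whose multiplicity function is finite almost everywhere, with no integrability or invertibility hypothesis. We also prove a converse, and so determine exactly which representations come from filters of a given size. As an application, we show that an inflated fractal space has no singly generated wavelet frame unless the fractal lies in a hyperplane. This answers a question of Baggett, Merrill, Packer and Ramsay.

## 1. Introduction

### Setting

Let $(X,\mu)$ be a standard Borel probability space and let $r:X\to X$ be measure preserving and ergodic. The map $r$ need not be finite-to-one.

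A *representation* consists of a separable Hilbert space $H$, a unitary $U$, and a normal unital $*$-representation $\pi$ of $L^\infty(X,\mu)$ such that $U\pi(f)U^{-1}=\pi(f\circ r)$.

A *core* is a closed $\pi$-invariant subspace $V$ such that $UV\subset V$ and $\bigcup_n U^{-n}V$ is dense. Write $V=\int^\oplus V_x\,d\mu$ and $d(x)=\dim V_x$. The core is *finite* if $d<\infty$ a.e. In that case
$$(Uf)(x)=M(x)f(rx)\qquad(f\in V)$$
for a measurable field of linear maps $M(x):V_{rx}\to V_x$, called the *filter*.

Conversely, every field $M$ for which this formula defines an isometry arises in this way, by minimal unitary extension. It determines the representation up to equivalence (see [DJ2, BLPRR]). For finite-to-one $r$ and strongly invariant $\mu$, the isometry condition is the usual quadrature mirror equation. When $d\equiv1$ the filter is a scalar function $m$, and $H$ is the *wavelet representation of $m$*.

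The solenoid is $\Omega=\{z\in X^{\mathbb Z}:rz_{n+1}=z_n\}$, with shift $(\sigma z)_n=z_{n-1}$. Let $\hat\mu$ be the natural extension of $\mu$. It is ergodic, and each coordinate has law $\mu$. By Kolmogorov's theorem, every representation has a unique projection-valued measure $Q$ on $\Omega$ such that
$$Q\{z_n\in A\}=U^{-n}\pi(1_A)U^n .$$
It satisfies $U^{-1}Q(E)U=Q(\sigma E)$.

For $z\in\Omega$, let $\rho_z$ be the *orbit representation* on $\ell^2(\mathbb Z)$:
$$U\delta_n=\delta_{n+1},\qquad \pi(f)\delta_n=f(z_n)\delta_n .$$
As in [DJS], the individual $\rho_z$ are defined on bounded Borel functions rather than on $L^\infty$ classes.

### Previous results

Lim, Packer and Taylor [LPT] decomposed the classical representation on $L^2(\mathbb R^s)$, and Dutkay [D] treated further examples. Dutkay and Silvestrov [DS] proved a general reducibility theorem. The most general decomposition theorem I know of is the following.

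**Theorem** [DJS]. *Let $X$ be compact metric, $r$ finite-to-one, onto and ergodic, and $\mu$ strongly invariant. Let $m$ be a scalar filter with $m\ne0$ a.e., $\log|m|\in L^1$, and $|m|$ not a.e. $1$. Then $\sigma$ has a fundamental domain, and the wavelet representation is a direct integral of irreducible orbit representations over it.*

Matrix filters with $d<\infty$ a.e. are the standard setting for generalized multiresolution analyses. In that setting, on compact abelian groups, Baggett, Furst, Merrill and Packer [BFMP] determined when $\bigcap_nU^nV=0$ and classified cores in terms of their filters. Their classification does not give a decomposition of the representation.

### New results

A representation is *transient* if there is a set $A\subset X$ with $\mu(A)>0$ such that $Q$-a.e. $z$ has $z_n\in A$ for only finitely many $n\ge0$. We call $A$ a *transient set*.

A representation is of *unitary type and rank $k$* if it is equivalent to $L^2(\Omega,\hat\mu;\mathbb C^k)$ with
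$$\pi(f)\xi(z)=f(z_0)\xi(z),\qquad U\xi(z)=C(z_0)\xi(\sigma z),$$
for a measurable $C:X\to \mathrm U(k)$. The functions of $z_0$ then form a core with filter $C$.

**Theorem A.** *A representation has a finite core if and only if $H=H_u\oplus H_t$, where $H_u$ is of unitary type and finite rank $k\geq0$, and $H_t$ is transient. In that case the following hold.*

1. *$H_u$ and $H_t$ are the absolutely continuous and singular subspaces of $Q$ relative to $\hat\mu$. The summand $H_u$ is a direct sum of at most $k$ irreducibles.*

2. *If $A$ is a transient set for $H_t$, then*
$$F=\{z: z_0\in A,\ z_n\notin A\text{ for all }n\geq1\}$$
*is a fundamental domain for $\sigma$, modulo the null sets of $Q|_{H_t}$. There are a finite measure $\nu$ on $F$ and a measurable $\kappa:F\to\{1,2,\dots,\infty\}$ such that*
$$H_t\cong\int_F^\oplus\rho_z\otimes 1_{\kappa(z)}\,d\nu(z).$$
*The $\rho_z$, $z\in F$, are irreducible and pairwise inequivalent. The commutant on $H_t$ is $\int_F^\oplus B(\mathbb C^{\kappa(z)})\,d\nu$, where $\mathbb C^\infty=\ell^2$. In particular, $H$ is of type I.*

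3. *For an integer $q$, there is a core with $d\le q$ if and only if $k+\operatorname{ess\,sup}\kappa\le q$. The supremum is read as $0$ if $H_t=0$.*

4. *For every $\varepsilon>0$ there is a core with $\int d\,d\mu<k+\varepsilon$.*

Finiteness cannot be dropped. Indeed $V=H$ is always a core, and the regular representation of the Baumslag–Solitar group $BS(1,2)$ generates a $\mathrm{II}_1$ factor.

**Theorem B.** *The following are equivalent for a nonzero representation.*

1. *It is the wavelet representation of a scalar filter with $|m|$ not a.e. $1$.*
2. *It is transient, with $\kappa=1$.*
3. *It is the wavelet representation of a strictly positive scalar filter that is not a.e. $1$.*

The implication $1\Rightarrow2$, together with Theorem A(2), contains the theorem of [DJS] and removes its non-singularity, integrability and finite-to-one hypotheses. The main new content of Theorems A and B is the matrix case and the converses.

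For the application, let $X=\mathbb T^s$ with Haar measure, and let $r$ be an ergodic endomorphism of degree $N\ge2$. Put $T_\gamma=\pi(x^\gamma)$ for $\gamma\in\mathbb Z^s$. Vectors $\psi_1,\dots,\psi_L$ generate a *wavelet frame* if, for some $0<a\le b<\infty$,
$$a\|f\|^2\le\sum_{j\in\mathbb Z}\sum_{\gamma\in\mathbb Z^s}\sum_{l=1}^L|\langle f,U^jT_\gamma\psi_l\rangle|^2\le b\|f\|^2\qquad(f\in H).\tag{1}$$

The inflated fractal spaces of Dutkay and Jorgensen are examples of this setting [DJ1, BLPRR, BMPR]. Let $\mathbf N=\operatorname{diag}(N_1,\dots,N_s)$ with integers $N_i\ge2$, and let $r(x)=(x_i^{N_i})_i$. Let $\Sigma\subset\mathbb Z^s$ be a set of digits, distinct modulo $\mathbf N\mathbb Z^s$, with $2\le|\Sigma|<N$. The associated fractal is the compact set $\mathcal F$ with $\mathbf N\mathcal F=\mathcal F+\Sigma$. Its inflated fractal space is the closed span of the dilates of the translates of the scaling function $1_{\mathcal F}$. It is the wavelet representation of
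$$m(x)=|\Sigma|^{-1/2}\sum_{\gamma\in\Sigma}x^\gamma .\tag{2}$$

In $L^2(\mathbb R^s)$, single orthonormal wavelets exist for every expansive dilation [DLS]. Baggett, Merrill, Packer and Ramsay showed that the fractal spaces have no wavelets of minimally supported frequency type. They left open whether these spaces have any single wavelet [BMPR, Introduction].

**Theorem C.** *Let $m$ be a continuous scalar filter on $\mathbb T^s$ with $|m|\not\equiv1$. Suppose there is no periodic orbit on which $|m|^2\equiv N$. Suppose the wavelet representation of $m$ has a wavelet frame with $L$ generators.*

1. *If $m$ has at most countably many zeros, then $L\ge N-1$. This bound is attained by an orthonormal basis.*
2. *If $r(x)=(x_i^{N_i})_i$ and $m$ is a trigonometric polynomial, then $L\ge\min_iN_i-1$.*
3. *If $m$ is the filter (2) and $\mathcal F$ is not contained in a hyperplane, then $L\ge2$.*

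The filters (2) satisfy the standing hypotheses, because $1<\max|m|^2=|\Sigma|<N$. The least number of generators is therefore exactly $2$ for the middle-third Cantor set, and exactly $3$ for the Sierpiński gasket, whose filter $(1+x_1+x_2)/\sqrt3$ has two zeros.

## 2. A dichotomy for matrix filters

We use the following form of the Furstenberg–Kesten and Oseledets theorems [Ru, §1]. Neither the base map nor the matrices need be invertible.

Let $T$ be an ergodic probability-preserving map, and let $B$ be a square-matrix function with $\log^+\|B\|\in L^1$. Put $B_n(x)=B(x)B(Tx)\cdots B(T^{n-1}x)$. Then, almost everywhere,
$$\tfrac1n\log\|B_n(x)\|\longrightarrow\lambda(B):=\inf_n\tfrac1n\int\log\|B_n\|\in[-\infty,\infty).$$
If $\lambda(B)=0$, the spaces
$$G_x=\{v:\limsup_n\tfrac1n\log\|B_n(x)^*v\|<0\}\tag{3}$$
form a measurable field of constant codimension $k\geq1$, and $\lambda(\wedge^kB)=0$.

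**Proposition 1.** *Let $V$ be a finite core. Either $H$ is transient, or there is a measurable field of subspaces $E_x\subset V_x$, of constant dimension $k\ge1$, such that $M(x)$ maps $E_{rx}$ unitarily onto $E_x$ for a.e. $x$.*

*Proof.* Put $M_n(x)=M(x)M(rx)\cdots M(r^{n-1}x)$. For $f\in V$ and $n\ge0$,
$$\|Q\{z_n\in A\}f\|^2=\int_A\|M_n(x)f(r^nx)\|^2\,d\mu(x).\tag{4}$$

Fix an integer $c\geq1$ for which $Y=Y_c=\{d\le c\}$ has positive measure. Let $\tau(x)=\min\{n\ge1:r^nx\in Y\}$. The induced map $Tx=r^{\tau(x)}x$ on $Y$ preserves the normalized measure $\mu_Y$ and is ergodic. Embed the spaces $V_x$, $x\in Y$, measurably and isometrically in $\mathbb C^c$. Let $B(x)=M_{\tau(x)}(x)$, extended by zero on $V_{Tx}^\perp$.

The sets $\{z:z_n\in Y,\ \tau(z_n)=n\}$, $n\ge1$, are disjoint. Summing (4) over them gives
$$\int_Y\|B(x)f(Tx)\|^2\,d\mu_Y\le\int_Y\|f\|^2\,d\mu_Y\qquad(f\in L^2(Y;\mathbb C^c)).\tag{5}$$
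Iterating (5) and applying it to the constant basis vectors gives $\int\|B_n\|^2d\mu_Y\le c$. Hence $\log^+\|B\|\in L^1$ and $\lambda(B)\le0$.

**Case 1: $\lambda(B)<0$ for every such $c$.** We adapt the Borel–Cantelli argument of [DS, DJS]. For a.e. $x\in Y_c$,
$$S_c(x):=\sum_{n\ge1,\ r^nx\in Y_c}\|M_n(x)\|^2=\sum_{j\ge1}\|B_j(x)\|^2<\infty .$$
Fix $c_0$ with $\mu(Y_{c_0})>0$. Choose constants $K_c$ so large that
$$A=Y_{c_0}\cap\bigcap_{c\ge c_0}\{S_c\le K_c\}$$
has positive measure. Let $I$ be the set of $z$ with $z_n\in A$ for infinitely many $n\geq0$.

If $f\in V$ is bounded and supported in some $Y_c$, then (4) gives $\sum_{n\ge1}\|Q\{z_n\in A\}f\|^2<\infty$. Hence $Q(I)f=0$. Such $f$ are dense in $V$. Since $I$ is $\sigma$-invariant, $Q(I)$ commutes with $U$. Therefore $Q(I)=0$, and $H$ is transient.

**Case 2: $\lambda(B)=0$ for some $c$.** With $G_x$ as in (3), put $E_x=G_x^\perp$ for $x\in Y$. Since $B(x)^*$ vanishes on $V_x^\perp$, we have $E_x\subset V_x$. Since $B(x)^*G_x\subset G_{Tx}$, we have $B(x)E_{Tx}\subset E_x$. In measurable orthonormal bases adapted to $E\oplus G$, write
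$$B=\begin{pmatrix}C&R\\0&Z\end{pmatrix},\qquad B^\varepsilon=\begin{pmatrix}C&\varepsilon R\\0&Z\end{pmatrix}.$$
Here $\lambda(C)\le0$, and $\lambda(Z)<0$ by (3).

We first show that $\int\log|\det C|\,d\mu_Y\ge0$. This is a familiar property of triangular cocycles (cf. [FK]). For $\varepsilon>0$, the cocycle $B^\varepsilon$ is conjugate to $B$ by a constant matrix. Thus $\lambda(\wedge^kB^\varepsilon)=0$, and
$$\int\log\|\wedge^kB^\varepsilon_n\|\,d\mu_Y\ge0\quad\text{for every }n.$$
For fixed $n$ and $\varepsilon\le1$, the integrands have a common integrable upper bound. Letting $\varepsilon\to0$, the reverse Fatou lemma gives $\lambda(\wedge^kB^0)\ge0$. Now
$$\wedge^kB^0=\bigoplus_j\wedge^{k-j}C\otimes\wedge^jZ,$$
and every summand with $j\ge1$ has negative exponent. So $\lambda(\det C)\geq0$, as claimed.

Let $s_1,\dots,s_k$ be the singular values of $C$. Applying (5) to the basis sections of $E$ gives $\int\sum_is_i^2\,d\mu_Y\le k$. Consequently
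$$\int\sum_i\bigl(s_i^2-1-\log s_i^2\bigr)\,d\mu_Y\le0 .$$
Each summand is nonnegative and vanishes only when $s_i=1$. Hence $C$ is unitary a.e.

It remains to extend $E$ from $Y$ to $X$. Let $e$ be a measurable unit section of $E$, extended by zero off $Y$, and let $\nu_e=\|Q(\cdot)e\|^2$. By (4) and the unitarity of $C$,
$$\nu_e\{z_n\in A\}=\hat\mu\{z_n\in A,\ z_0\in Y\}\tag{6}$$
whenever $n\ge0$ and $A\subset Y$.

For arbitrary $A$, split $\{z_n\in A\}$ according to the first $p\ge n$ with $z_p\in Y$. Each piece has the form $\{z_p\in A'\}$ with $A'\subset Y$, and the pieces exhaust the set modulo $\hat\mu$. Thus (6) holds with "$\ge$" for every $A$. Both sides have total mass $\mu(Y)$, so equality holds.

By (4), this says that $\|M_n(x)e(r^nx)\|=1$ for a.e. $x\in r^{-n}Y$. Using countably many sections with values dense in the unit spheres, we find that $M_n(x)$ is isometric on $E_{r^nx}$ for a.e. such $x$.

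For $x\in X$ define $E_x=M_{\tau(x)}(x)E_{r^{\tau(x)}x}$. This agrees with the earlier definition on $Y$. If $rx\in Y$, then $M(x):E_{rx}\to E_x$ is unitary by what was just proved. If $rx\notin Y$, the same follows from $M_{\tau(x)}(x)=M(x)M_{\tau(rx)}(rx)$. ∎

## 3. The decomposition

**The splitting.** Let $V$ be a finite core, and suppose $H$ is not transient. Put $\mathcal E=\int^\oplus E_x\,d\mu$, with $E$ from Proposition 1. The closure of $\bigcup_nU^{-n}\mathcal E$ is a subrepresentation with core $\mathcal E$ and a unitary filter. It is therefore of unitary type, with rank $\dim E_x$.

Let $P$ be the projection onto its orthogonal complement. Then $\overline{PV}=\overline{P(V\ominus\mathcal E)}$ is a core for $PH$. By polar decomposition, its multiplicity is at most $d-\dim E_x$. Repeat the argument in $PH$. After at most $\operatorname{ess\,inf}d$ steps the remainder is transient. We obtain $H=H_u\oplus H_t$, where $H_u$ has finite rank $k$ and
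$$H_t\text{ has a core of multiplicity at most }d-k.\tag{7}$$

**Proof of A(1).** On $H_u$, the measure $Q$ acts by multiplication on $L^2(\hat\mu;\mathbb C^k)$. On $H_t$, it is carried by the sequences that visit $A$ only finitely often in positive time. These form a $\hat\mu$-null set. This identifies the two summands, and shows that their projections are values of $Q$ and are central.

A projection in the commutant on $H_u$ commutes with $Q$, so it is a field of projections on $\mathbb C^k$. Its rank is $\sigma$-invariant, hence constant. Thus $H_u$ is a sum of at most $k$ irreducibles.

**Proof of A(2).** We may assume $H=H_t$. By ergodicity of $r$ and normality of $\pi$, $Q$-a.e. $z$ visits $A$ at some time $n\le0$. By transience it has a last visit. The last visit is at time $n$ exactly when $z\in\sigma^nF$. So $F$ is a fundamental domain.

Put $\mathcal K=Q(F)H$. Then $U^n\mathcal K=Q(\sigma^{-n}F)H$ and $H=\bigoplus_{n\in\mathbb Z}U^n\mathcal K$. Diagonalize $Q$ on $\mathcal K$, writing $\mathcal K=\int_F^\oplus\mathbb C^{\kappa(z)}d\nu$. For $\xi\in\mathcal K$ we have $\pi(f)U^n\xi=U^n\bigl(f(z_n)\xi\bigr)$. Hence $U^n\xi\mapsto\delta_n\otimes\xi$ is the required equivalence.

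Let $S$ intertwine $\rho_z$ with $\rho_w$, where $z,w\in F$. It then intertwines all the operators $U^{-j}\pi(f)U^j$. So $\langle S\delta_n,\delta_p\rangle=0$ unless $z_{n+j}=w_{p+j}$ for every $j$. Comparing last visits to $A$, this condition forces $n=p$ and $z=w$. Thus $S=0$ if $z\ne w$. If $z=w$, then $S$ is diagonal and commutes with the shift, so it is scalar.

An operator in the commutant commutes with $Q$ and is determined by its restriction to $\mathcal K$. Conversely, any operator on $\mathcal K$ that commutes with $Q$ extends $U$-equivariantly to an element of the commutant. This gives the stated description. ∎

**Necessity in A(3).** Suppose $d\le q$. By (7), $H_t$ has a core $V'$ generated under $\pi$ by at most $q-k$ vectors. The closed $Q$-invariant subspace generated by $U^{-n}V'$ is then generated under $Q$ by at most $q-k$ vectors. Its fibres over $\Omega$ therefore have dimension at most $q-k$. These subspaces increase to $H_t$, so $\kappa\le q-k$ a.e. ∎

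## 4. The converse

**Proposition 2.** *A nonzero transient representation with $\kappa=1$ is the wavelet representation of a strictly positive scalar filter. For every $\varepsilon>0$, it also has a core with $d\le1$ and $\int d\,d\mu<\varepsilon$.*

*Proof.* Keep the notation $A,F,\mathcal K$; the proof of A(2) used only transience. Choose $\xi\in\mathcal K$ cyclic for $Q$ on $\mathcal K$. Let $t(x)=\min\{n\ge0:r^nx\in A\}$, and define
$$\varphi_0=\sum_{n\in\mathbb Z}2^n\,\pi(4^{-t})\,U^n\xi .$$
For $n\ge0$ we have $t(z_0)=n$ on $\sigma^{-n}F$. So for every $n\in\mathbb Z$ the $n$th term has norm at most $2^{-|n|}\|\xi\|$, and the series converges.

The $n$th term equals $Q(\sigma^{-n}F)\varphi_0$ and is $Q$-cyclic in $U^n\mathcal K$. Hence $\varphi_0$ is $Q$-cyclic in $H$. Shifting the index gives
$$U\varphi_0=\pi(g)\varphi_0,\qquad g=\tfrac12\,4^{\,t-t\circ r}.$$
Since $t\le t\circ r+1$, we have $0<g\le2$.

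It follows that $V=\overline{\pi(L^\infty)\varphi_0}$ satisfies $UV\subset V$. For $n\geq0$, the space $U^{-n}V$ contains every vector $Q\{z_n\in S\}\varphi_0=U^{-n}\pi(1_S)U^n\varphi_0$. By cyclicity, $V$ is a core.

Write $\langle\pi(f)\varphi_0,\varphi_0\rangle=\int fh\,d\mu$, and let $S=\{h=0\}$. Cyclicity gives $\pi(1_S)=0$, and covariance gives $\pi(1_{r^{-n}S})=0$ for all $n\geq 0$. Since $r$ is ergodic and $H\ne0$, we get $\mu(S)=0$. Thus $\pi(f)\varphi_0\mapsto f\sqrt h$ identifies $V$ with $L^2(X,\mu)$. The filter is
$$m=g\sqrt{h/(h\circ r)}>0 .$$

For the second assertion, note that $A'=\bigcup_{0\le j\le J}r^{-j}A$ is again a transient set. For large $J$ it has measure greater than $1-\varepsilon$. Let
$$G=\{z:z_n\notin A'\text{ for all }n\ge0\},\qquad V'=\overline{Q(G)V}.$$
The space $V'$ is $\pi$-cyclic and is annihilated by $\pi(1_{A'})$. So its multiplicity is at most $1_{X\setminus A'}$.

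We have $UV'\subset V'$, because $UQ(G)=Q(\sigma^{-1}G)U$ and $\sigma^{-1}G=G\cap\{rz_0\notin A'\}$. The closure of $\bigcup_nU^{-n}V'$ is a subrepresentation, hence is $Q$-invariant. It contains $Q(G)\varphi_0$, hence $Q(G)H$, hence every $Q(\sigma^nG)H$. These spaces increase to $H$ by transience. So $V'$ is a core. ∎

**End of the proof of Theorem A.** Let $H=H_u\oplus H_t$ as in the statement. The decomposition in A(2) writes $H_t=\bigoplus_{j\geq1}H_j$, where $H_j=\int^\oplus_{\{\kappa\ge j\}}\rho_z\,d\nu$. Exactly $\operatorname{ess\,sup}\kappa$ of these summands are nonzero, and Proposition 2 applies to each of them.

Choose a core in $H_j$ with $d_j\le1$ and $\int d_j\,d\mu<2^{-j}\varepsilon$. Take the direct sum of these cores and the rank $k$ core of $H_u$. The result is a core with $\int d\,d\mu<k+\varepsilon$, so it is finite. It also satisfies $d\le k+\operatorname{ess\,sup}\kappa$. This proves the converse, A(4), and sufficiency in A(3). ∎

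**Proof of Theorem B.** If $d\equiv1$, the second alternative of Proposition 1 forces $|m|=1$ a.e. So condition 1 implies transience, and A(3) gives $\kappa=1$. Proposition 2 gives $2\Rightarrow3$, since the representation of $m=1$ is of unitary type and is not transient. The implication $3\Rightarrow1$ is trivial. ∎

## 5. Wavelet frames bound the branching of the filter

In this section $X=\mathbb T^s$, $r$ has degree $N$, $m$ is a continuous filter with $|m|\not\equiv1$, and (1) holds. Put
$$W=|m|^2/N,\qquad Rf(x)=\sum_{ry=x}W(y)f(y),$$
so that $R1=1$.

The points of $r^{-1}x$ are the *children* of $x$, and $\bigsqcup_{k\geq0}r^{-k}x$ is its tree of *descendants*. For $w\in r^{-k}x$ let $p(x,w)=W(w)W(rw)\cdots W(r^{k-1}w)$. Define
$$n_k(x)=\#\{w\in r^{-k}x:p(x,w)>0\}.$$
A probability measure $\eta$ is *stationary* if $\int Rf\,d\eta=\int f\,d\eta$ for all bounded Borel $f$.

**Proposition 3.** *There is a stationary measure $\eta$ such that $n_k(x)=O_x\bigl((L+1)^k\bigr)$ for $\eta$-a.e. $x$.*

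### The frame inequality in a fibre

Diagonalize $\pi$, writing $H=\int^\oplus H_x\,d\mu$. Consider the unitary $U^{-1}$ and the unitary
$$f\mapsto\bigl(x\mapsto N^{-1/2}(f(y))_{ry=x}\bigr).$$
Both carry $\pi(g\circ r)$ to multiplication by $g$, so they differ by a decomposable unitary. We may therefore identify $H_x=\bigoplus_{ry=x}H_y$. Here we discard a null set, invariant under $r$ and $r^{-1}$, that contains the countably many periodic points.

Let $P_y$ denote the projection onto $H_y$. For $j\ge0$,
$$(U^{-j}f)(x)=N^{-j/2}\sum_{r^jy=x}f(y),\qquad (U^jf)(y)=N^{j/2}P_yf(r^jy).\tag{8}$$
For $v\in H_x$ define
$$q_x^+(v)=\sum_l\sum_{j\ge1}|\langle v,\psi_l(r^jx)\rangle|^2,\qquad q_x^-(v)=\sum_l\sum_{k\ge0}\sum_{r^kw=x}|\langle v,\psi_l(w)\rangle|^2 .$$

The next lemma is an analogue of Ron and Shen's passage to quasi-affine systems [RS]. The fundamental domain takes the place of compact frequency support.

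**Lemma 4.** *For a.e. $x$ and all $v\in H_x$,*
$$a\|v\|^2\le q_x^+(v)+q_x^-(v)\le b\|v\|^2 .$$

*Proof.* Let $\Phi_j(f)$ be the part of the sum in (1) with a fixed $j$. By Parseval's identity,
$$\Phi_j(f)=\sum_l\int|\langle (U^{-j}f)(x),\psi_l(x)\rangle|^2d\mu(x).$$
By (8), $\sum_{j\le0}\Phi_j(f)=\int q_x^-(f(x))\,d\mu$. If $j\ge1$ and $r^j$ is injective on $\{x:f(x)\neq0\}$, then (8) also gives
$$\Phi_j(f)=\sum_l\int|\langle f(x),\psi_l(r^jx)\rangle|^2d\mu(x).\tag{9}$$

By Theorem B there is a fundamental domain $F$. Let $\mathcal D$ consist of those $f$ for which $\|f\|_\infty:=\operatorname{ess\,sup}\|f(x)\|$ is finite and $f=Q(E)f$ for some finite union $E$ of translates of $F$. This is a dense $\pi$-invariant subspace.

Fix $f\in\mathcal D$ and $J\geq1$. Partition $X$ into finitely many Borel sets $X_\alpha$ on which $r^J$ is injective, and put $f_\alpha=\pi(1_{X_\alpha})f$. For every $j\ge1$, (8) gives $\sum_\alpha\|(U^{-j}f_\alpha)(x)\|^2\le\|f\|_\infty^2$. Also, $U^{-j}f_\alpha$ lies in the range of the decomposable projection $Q(\sigma^jE)$. By Cauchy–Schwarz in each fibre,
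$$\sum_\alpha\Phi_j(f_\alpha)\le\|f\|_\infty^2\sum_l\|Q(\sigma^jE)\psi_l\|^2 .\tag{10}$$
The right side is summable in $j$ and does not depend on the partition.

Add the inequalities (1) for the vectors $f_\alpha$. Use (9) for $1\le j\le J$ and (10) for $j>J$, and let $J\to\infty$. This gives
$$a\|f\|^2\le\int(q_x^++q_x^-)(f(x))\,d\mu\le b\|f\|^2 .$$
Replacing $f$ by $\pi(1_S)f$ for arbitrary $S$ gives the desired inequalities at $v=f(x)$, for a.e. $x$.

Now let $f$ run through a countable dense $\mathbb Q[i]$-subspace of $\mathcal D$. The inequalities then hold on a dense subset of a.e. fibre. The upper bound extends to the whole fibre by Fatou's lemma. The form is therefore continuous, and the lower bound extends too. ∎

### Proof of Proposition 3

**Step 1: two auxiliary functions.** Let
$$D(x)=\operatorname{tr}q_x^+=\sum_l\sum_{j\ge1}\|P_x\psi_l(r^jx)\|^2 .$$
This is an analogue of the wavelet dimension function. By (8), $\int D\,d\mu=(N-1)^{-1}\sum_l\|\psi_l\|^2<\infty$. Taking $v=\psi_l(x)$ in Lemma 4 gives $\|\psi_l(x)\|^2\le b$. We obtain a form of the consistency equation of [BMM]:
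$$\sum_{ry=x}D(y)=D(x)+\sum_l\|\psi_l(x)\|^2\le D(x)+Lb .\tag{11}$$

Let $\varphi$ be the scaling vector, that is, the function $1$ in the core $L^2(X,\mu)$. Then $\|\varphi(x)\|=1$ and $U\varphi=\pi(m)\varphi$. By (8), for a descendant $w$ of $x$, the vector $P_w\varphi(x)$ is a multiple of $\varphi(w)$ with squared norm $p(x,w)$. Hence
$$\beta(x):=q_x^-(\varphi(x))=\sum_{k\ge0}R^kg(x),\qquad\text{where } g(x)=\sum_l|\langle\varphi(x),\psi_l(x)\rangle|^2 .$$
Since $\beta\le b$, the tails $R^n\beta$ tend to zero boundedly a.e. Thus
$$\int R^n\beta\,d\mu\to0.\tag{12}$$

**Step 2: a dimension count.** Let $y$ be a child of $x$, and let $\mathcal T$ be a finite subtree of the descendants of $y$, rooted at $y$. Its *leaves* are the vertices with no child in $\mathcal T$. The other vertices are *internal*. Put
$$e(\mathcal T)=\#\{\text{leaves}\}-L\cdot\#\{\text{internal vertices}\}.$$

The vectors $\varphi(w)$, with $w$ a leaf, are orthonormal. Let $S\subset H_y$ be their span. Let $S'$ be the subspace of $S$ orthogonal to $\psi_l(u)$ for all $l$ and all internal $u$. Then $\dim S'\ge e(\mathcal T)$.

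If a descendant $u$ of $y$ is neither internal nor a descendant of a leaf, then $H_u\perp S$. Hence $q_y^-(v)=\sum_{\text{leaves }w}q_w^-(P_wv)$ for $v\in S'$. The form on the right is positive, and its trace on $S$ is $\sum_w\beta(w)$. Taking the trace over $S'$ in the lower bound of Lemma 4 gives
$$a\,e(\mathcal T)\le D(y)+\sum_{\text{leaves }w}\beta(w).\tag{13}$$
Distinct leaves have disjoint sets of descendants, so
$$\sum_{\text{leaves }w}p(x,w)\beta(w)=\sum_{\text{leaves }w}q_w^-(P_w\varphi(x))\le\beta(x).\tag{14}$$

For $\delta>0$ and every $y\in X$, let $\Delta_\delta(y)\in[0,\infty]$ be the supremum of $\max(e(\mathcal T),0)$ over those $\mathcal T$ whose leaves all satisfy $p(ry,w)>\delta$. The empty supremum is $0$. Since $r$ is a covering map and $W$ is continuous, an admissible tree at $y$ continues to an admissible tree at all nearby points. So $\Delta_\delta$ is lower semicontinuous. With the convention $0\cdot\infty=0$, so is
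$$\Gamma_\delta(x)=\sum_{ry=x}(1-W(y))\Delta_\delta(y).$$

By (13) and (14), $a\Delta_\delta(y)\le D(y)+\beta(ry)/\delta$ for a.e. $y$. Together with (11), this gives
$$a\,\Gamma_\delta\le Lb+D-RD+N\beta/\delta\qquad\mu\text{-a.e.}\tag{15}$$

**Step 3: averaging.** Define probability measures $\eta_n$ by $\int f\,d\eta_n=\frac1n\sum_{i<n}\int R^if\,d\mu$. Each has a bounded density. Let $\eta$ be a weak-$*$ limit point. It is stationary because $R$ preserves $C(X)$.

When (15) is integrated against $\eta_n$, the term $D-RD$ telescopes:
$$a\int\Gamma_\delta\,d\eta_n\le Lb+\frac1n\int D\,d\mu+\frac N\delta\int\beta\,d\eta_n .$$
By (12) and lower semicontinuity, $\int\Gamma_\delta\,d\eta\le Lb/a$. Let $\delta\downarrow0$ and put $\Delta=\sup_\delta\Delta_\delta$. By monotone convergence, for $\eta$-a.e. $x$, every child $y$ with $W(y)<1$ has $\Delta(y)<\infty$.

Suppose also that $W(y)>0$. Take for $\mathcal T$ all descendants $w$ of $y$ of depth at most $k$ with $p(y,w)>0$. Every point has a child of positive weight, so the leaves are exactly the vertices of depth $k$. Hence
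$$n_k(y)\le\Delta(y)+L\sum_{j<k}n_j(y).$$
By induction, $n_k(y)\le\Delta(y)(L+1)^k$.

This proves the required bound at every point, outside an $\eta$-null set, that has at least two children of positive weight. By stationarity, $\eta$-a.e. $x$ has no descendant $w$ in that null set with $p(x,w)>0$. From such an $x$, follow the unique child of positive weight until the first branching point. The bound there gives the bound at $x$. If there is no branching point, then $n_k(x)=1$ for all $k$. ∎

## 6. Proof of Theorem C

Let $\eta$ be as in Proposition 3. It is $r$-invariant, because $R(f\circ r)=f$.

It also has no atoms. An atom would be periodic by Poincaré recurrence, with equal masses along its orbit. Stationarity gives $\eta\{y\}=W(y)\,\eta\{ry\}$, so $W=1$ on that orbit, contrary to hypothesis.

**Part 1.** Outside a countable set, $n_k(x)=N^k$ for all $k$. Proposition 3 therefore gives $N\le L+1$.

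The existence of an orthonormal wavelet basis with $N-1$ generators is known (see [BLPRR]); here is the argument. Let $V=L^2(X,\mu)$ be the core. We are in Case 1 of Proposition 1, so $M_n\to0$ a.e. If $f\in\bigcap_nU^nV$, then $f=M_n\cdot(f_n\circ r^n)$ with $\|f_n\circ r^n\|_2=\|f\|_2$. The right side tends to zero in measure, so $f=0$. Hence $H=\bigoplus_jU^j(U^{-1}V\ominus V)$. By (8), $U^{-1}V\ominus V$ has constant multiplicity $N-1$. Measurable orthonormal basis sections of it are the required wavelets.

**Part 2.** Regard $r$ as a finite morphism of $(\mathbb C^*)^s$ and $m$ as a Laurent polynomial. Among the irreducible closed subvarieties of positive $\eta$-measure, choose $Y$ of least dimension. Then $\dim Y\ge1$, and all subvarieties of smaller dimension are null.

The images $r^iY$ are closed and irreducible, have the same dimension as $Y$, and have measure at least $\eta(Y)$. Distinct ones meet in null sets, so there are only finitely many. Replacing $Y$ by an image, we may assume that $r^pY=Y$ for some $p\geq1$.

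Stationarity gives $\eta\{m=0\}=0$. So $m$ does not vanish identically on any $r^iY$. The points $w\in Y$ with $m(w)m(rw)\cdots m(r^{kp-1}w)=0$ therefore form a proper closed subset, whose image under $r^{kp}$ is null. Outside another proper closed subset, the fibres of $r^{kp}|_Y$ have $\deg(r^p|_Y)^k$ points. Preimages of points of $\mathbb T^s$ lie in $\mathbb T^s$. Consequently
$$n_{kp}(x)\ge\deg(r^p|_Y)^k\qquad\text{for }\eta\text{-a.e. }x\in Y\text{ and all }k .$$

Let $I$ be any set of $\dim Y$ coordinates that are algebraically independent on $Y$. The projection $Y\to(\mathbb C^*)^I$ is dominant and generically finite, and it intertwines the power maps. Since degrees multiply, $\deg(r^p|_Y)=\prod_{i\in I}N_i^p$. Proposition 3 gives
$$L+1\ge\prod_{i\in I}N_i ,\tag{16}$$
which proves Part 2.

**Part 3.** Let $m$ be the filter (2), and suppose $L=1$. By (16), $Y$ is a curve, and $N_i=2$ for every coordinate $x_i$ that is nonconstant on $Y$.

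Fix one such coordinate $u$. For any coordinate $v$, the rational function $(dv/v)/(du/u)$ on $Y$ is invariant under $r^p$. Since $r^p|_Y$ has degree greater than $1$, this function is constant. The constant is rational, as one sees by comparing residues at a zero of $u$ on the smooth projective model of $Y$.

Thus $Y$ has a constant rational tangent direction in logarithmic coordinates. It is therefore a coset of a subtorus
$$S=\{(t^{c_1},\dots,t^{c_s}):t\in\mathbb C^*\},$$
where $c\in\mathbb Z^s$ is primitive and $\mathbf Nc=2c$. The map $r$ acts on $S$ by squaring, so $|S\cap\ker r|=2$.

Let $Z=\bigcup_ir^iY$. This is a finite union of cosets of $S$, which $r$ permutes. Take $\zeta\in\ker r\setminus S$. The coset $\zeta Y$ differs from $Y$ and has the same image. It is therefore contained in $r^{-1}Z\setminus Z$. This set is $\eta$-null, since $Z\subset r^{-1}Z$ and $\eta$ is invariant.

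By stationarity, $m$ vanishes on $\zeta Y\cap r^{-1}x$ for $\eta$-a.e. $x\in rY$. Since $\eta$ has no atoms and $\eta(rY)>0$, this gives infinitely many zeros on the irreducible curve $\zeta Y$. So $m$ vanishes identically on $\zeta Y$.

Fix $y\in Y$. We have shown that
$$\sum_{\gamma\in\Sigma}y^\gamma\zeta^\gamma t^{c\cdot\gamma}=0\qquad(t\in\mathbb C^*,\ \zeta\in\ker r\setminus S).$$
Let $\Sigma_n=\{\gamma\in\Sigma:c\cdot\gamma=n\}$. Comparing powers of $t$, the function $h_n(\zeta)=\sum_{\gamma\in\Sigma_n}y^\gamma\zeta^\gamma$ is supported on at most two points of $\ker r$.

The group $\ker r$ has order $N$, and distinct digits define distinct characters of it. The uncertainty inequality for finite abelian groups states that $|\operatorname{supp}h|\,|\operatorname{supp}\hat h|\ge N$ for $h\neq0$. So every nonempty $\Sigma_n$ has at least $N/2$ elements. Since $|\Sigma|<N$, we have $\Sigma=\Sigma_n$ for a single $n$.

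Every point of $\mathcal F$ has the form $\sum_{j\ge1}\mathbf N^{-j}\gamma_j$ with $\gamma_j\in\Sigma$. Its scalar product with $c$ is $\sum_{j\geq1}2^{-j}n=n$. So $\mathcal F$ lies in a hyperplane, which proves Part 3. ∎
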